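# Exotic Springer correspondence with integral and modular coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak N$ be Kato's exotic nilpotent cone for $H=Sp_{2n}$, over an algebraically closed field of any characteristic. For coefficient fields of characteristic zero, the $H$-equivariant perverse sheaves on $\mathfrak N$ are described by the Springer correspondence of Kato and Shoji–Sorlin. We determine this category for integral and modular coefficients. It is equivalent to the category of polynomial representations of $GL_n\times GL_n$ of total degree $n$, and the orbit labelled by $(\mu;\nu)$ corresponds to the highest weight $(\mu;\nu)$. We also compute the graded extension algebra of a projective generator in the equivariant derived category.

## Introduction

Let $V$ be a symplectic space of dimension $2n$ over an algebraically closed field $\mathbf k$, and let $H=Sp(V)$. The exotic nilpotent cone $\mathfrak N$ is the null cone of the $H$-module $\bigwedge^2V\oplus V$. Its orbits are labelled by double partitions of $n$. For $\mathbf k=\mathbf C$, Kato [Ka1] constructed a Springer correspondence between these orbits and the irreducible representations of the Weyl group $W_n$ of type $C_n$. In [Ka2] he determined it explicitly and treated base fields of characteristic 2. Shoji–Sorlin [SS, Theorems 5.4 and 7.1] obtained it in odd characteristic from character sheaves on the exotic symmetric space. Later work determined the local intersection cohomology [Ka3], [SS2] and the extension algebra of the Springer sheaf [Ka3], and extended the correspondence to higher level (see [Sh]). All of these results use coefficient fields of characteristic zero, where the category of equivariant perverse sheaves on $\mathfrak N$ is semisimple.

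For ordinary nilpotent cones, a modular Springer correspondence was constructed by Juteau [Ju] and generalized in [AHJR]. It classifies the simple objects. For $GL_n$, Mautner [M] described the whole category: using the geometric Satake equivalence, he identified it with the module category of a Schur algebra. As far as we know, neither kind of result was available for $\mathfrak N$.

Our main result (Theorem 4.2) is an equivalence
$$
\mathrm{Perv}_H(\mathfrak N,\Lambda)\ \simeq\ \bigoplus_{m=0}^n\bigl(S_\Lambda(n,m)\otimes S_\Lambda(n,n-m)\bigr)\text{-mod},
$$
where $S_\Lambda(n,m)$ is the Schur algebra. If $\mathbf k=\mathbf C$, the coefficient ring $\Lambda$ may be $\mathbf Z$ or any field. For general $\mathbf k$, characteristic 2 included, it may be $\mathbf F_\ell$, $\mathbf Z_\ell$ or $\bar{\mathbf Q}_\ell$ for any $\ell\ne\operatorname{char}\mathbf k$. Standard sheaves correspond to Weyl modules and, over a field, intersection cohomology complexes correspond to simple modules with the same labels. Taking a suitable weight space gives the Springer correspondence over every coefficient field. In characteristic zero this is the correspondence of [SS]. We also express all decomposition numbers of $\mathfrak N$, and the equivariant intersection cohomology of all orbit closures, in terms of general linear groups.

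As in [BM] and [SS], we construct complexes on the ambient space and restrict them to $\mathfrak N$, but we use all parabolic subgroups at once. The key step (Theorem 2.3) identifies their extension algebra, over $\Lambda$, with the $n$-th divided power of the algebra in rank one. We then show that their restrictions are projective. The use of hyperbolic localization to produce exact weight functors comes from [MV], and Proposition 3.2 is an analogue of a result of Achar–Mautner [AM]. In related work, exotic Steinberg varieties for partial flags are studied in $K$-theory in [LXY], and a Satake equivalence for $GL_{2n}/Sp_{2n}$ in characteristic zero is proved in [CMNO]. Our proof uses no Satake equivalence.

**Contents**

1. Orbits and isotropic flags
2. Extension algebra on $S\times V$
3. Restriction to Levi subgroups
4. Perverse sheaves on $\mathfrak N$
5. Springer correspondence and decomposition numbers

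## 1. Orbits and isotropic flags

**1.1.** Let $n\ge1$. We work in either of the following settings.

(a) $\mathbf k=\mathbf C$ with the classical topology, and $\Lambda$ is any principal ideal domain, possibly a field.

(b) $\mathbf k$ is any algebraically closed field, with the étale topology, and $\ell\ne\operatorname{char}\mathbf k$. The ring $\Lambda$ is a finite extension of $\mathbf F_\ell$ or of $\mathbf Q_\ell$, the ring of integers of the latter, or $\bar{\mathbf Q}_\ell$. Tate twists are trivialized.

We write $\operatorname{Hom}^i(F,F')=\operatorname{Hom}(F,F'[i])$, taken in the equivariant constructible derived category. On a variety with finitely many orbits, $F$ is perverse if, at the points of each orbit $\mathcal O$, its stalks lie in degrees $\le-\dim\mathcal O$ and its costalks lie in degrees $\ge\dim\mathcal O$. Perverse sheaves are noetherian objects, and their Hom modules are finitely generated. General references are [BBD] and [Ac].

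**1.2.** Put
$$
S=\{x\in\operatorname{End}V\mid\langle xu,u\rangle=0\text{ for all }u\},\qquad X=S\times V,
$$
and $\mathfrak N=\{(x,v)\in X\mid x\text{ is nilpotent}\}$. If $\operatorname{char}\mathbf k\ne2$, then $S$ is the space $\mathfrak g^{-\theta}$ of [SS], and $x\mapsto1+x$ identifies $\mathfrak N$ with their variety $G^{\iota\theta}_{\rm uni}\times V$. The characteristic polynomial of $x\in S$ is the square of a Pfaffian. Hence $\mathfrak N$ is the zero set of $n$ functions on $X$.

Let $\mathcal P_{n,2}$ be the set of double partitions of $n$. For $\boldsymbol\lambda=(\mu;\nu)\in\mathcal P_{n,2}$, write $V=M\oplus M^*$ with $M$ Lagrangian. Take a nilpotent $y\in\operatorname{End}M$ with Jordan basis $m_{ij}$, where $1\le j\le\mu_i+\nu_i$, $ym_{ij}=m_{i,j-1}$ and $m_{i0}=0$. Let $\mathcal O_{\boldsymbol\lambda}$ be the orbit of
$$
z_{\boldsymbol\lambda}=(y\oplus y^*,v),\qquad v=\textstyle\sum_i m_{i,\mu_i}.
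$$
Then $\dim\mathbf k[y]v=\mu_1$, and $y$ has Jordan type $(\nu_i+\mu_{i+1})_{i\ge1}$ on $M/\mathbf k[y]v$ [AH, §2].

For $z=(x,v)\in\mathfrak N$ and $j\ge0$, let $a_j(z)$ be the largest dimension of a $\mathbf k[x]$-submodule of $V$ generated by $2j$ vectors. Let $b_j(z)$ be the largest dimension of one generated by $v$ and $2j$ other vectors. These functions are maxima of ranks, so they are lower semicontinuous. By the Jordan types above, their values on $\mathcal O_{\boldsymbol\lambda}$ are
$$
a_j(\boldsymbol\lambda)=2\sum_{i\le j}(\mu_i+\nu_i),\qquad b_j(\boldsymbol\lambda)=a_j(\boldsymbol\lambda)+\mu_{j+1}.\tag{1.2.1}
$$
These numbers determine $\boldsymbol\lambda$. Define a partial order by $\boldsymbol\lambda'\preceq\boldsymbol\lambda$ if $a_j(\boldsymbol\lambda')\le a_j(\boldsymbol\lambda)$ and $b_j(\boldsymbol\lambda')\le b_j(\boldsymbol\lambda)$ for all $j$.

The next lemma is known; see [Ka1], [AH, Theorem 6.1] and, for characteristic 2, [Ka2], [AHS].

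**Lemma 1.3.** *The $\mathcal O_{\boldsymbol\lambda}$ are the distinct $H$-orbits in $\mathfrak N$, and all stabilizers are connected.*

*Proof.* We recall why the characteristic plays no role. Over any field, $(V,x)$ is an orthogonal sum of free symplectic modules over rings $\mathbf k[t]/(t^e)$. In each summand the component of $v$ is a multiple of a unimodular vector, and such a vector extends to a symplectic basis. So there is an $x$-stable Lagrangian decomposition $V=M\oplus M^*$ with $v\in M$. The normal form of [AH, Proposition 2.3], valid over any field, shows that $(x,v)$ is conjugate to some $z_{\boldsymbol\lambda}$. By (1.2.1), $\boldsymbol\lambda$ is unique.

In particular $\mathcal O_{\boldsymbol\lambda}(\mathbf F_q)$ is a single $H(\mathbf F_q)$-orbit for every $q$. Lang's theorem then gives connectedness in positive characteristic. In characteristic zero it is [Ka1, Proposition 4.5]. ∎

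By semicontinuity, the unions of orbits $\mathfrak N_{\preceq\boldsymbol\lambda}$ and $\mathfrak N_{\prec\boldsymbol\lambda}$ are closed. Thus $\mathcal O_{\boldsymbol\lambda}$ is open in $\mathfrak N_{\preceq\boldsymbol\lambda}$.

**1.4.** A symplectic basis gives a decomposition $V=V_1\oplus\dots\oplus V_n$ into symplectic planes, a maximal torus $T$ with cocharacter lattice $\mathbf Z^n$, and a subgroup $S_n\subset H$ permuting the planes. The nonzero weights of $X$ are $\pm\varepsilon_i\pm\varepsilon_j$ $(i<j)$ and $\pm\varepsilon_i$. Hence:

(1.4.1) The nonzero weights of $X$ have multiplicity one and agree with the roots of $H$ up to positive scalars. The zero weight has multiplicity $n$.

We use the cocharacters $\gamma\in[-n,n]^n$, where intervals consist of integers. The *type* of $\gamma$ is $\mathbf d=(d_0,\dots,d_n)$, with $d_i=\#\{j\mid|\gamma_j|=i\}$. Every sequence of $n+1$ nonnegative integers with sum $n$ occurs, and the $\gamma$ of a given type form one $W_n$-orbit.

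Let $V^i$, $X^0$, $X^{\ge0}$, and so on, denote the sums of the indicated $\gamma$-weight spaces. The parabolic subgroup $P=P_\gamma$ is the stabilizer of the isotropic flag $V^{\ge1}\supset\dots\supset V^{\ge n}$. For its Levi subgroup $L=L_\gamma$ we have
$$
L=Sp(V^0)\times\prod_{i\ge1}GL(V^i),\qquad X^0=X(V^0)\times\prod_{i\ge1}\mathfrak{gl}(V^i),
$$
where $X(V^0)$ is the analogue of $X$ for $V^0$. Put $\mathfrak N_L=\mathfrak N\cap X^0$ and $\mathcal F_{\mathbf d}=H/P$. Define
$$
\widetilde X_{\mathbf d}=H\times^PX^{\ge0}=\{(x,v,U_\bullet)\in X\times\mathcal F_{\mathbf d}\mid xU_i\subset U_i,\ v\in U_1^\perp\}.
$$
By (1.4.1) this is smooth of dimension $\dim X=\dim H=2n^2+n$. Let $\pi_{\mathbf d}:\widetilde X_{\mathbf d}\to X$ be the projection, which is proper. Put
$$
K_{\mathbf d}=(\pi_{\mathbf d})_*\Lambda,\qquad Q_{\mathbf d}=K_{\mathbf d}|_{\mathfrak N}[2n^2],\qquad K=\bigoplus_{\mathbf d}K_{\mathbf d},\qquad Q=\bigoplus_{\mathbf d}Q_{\mathbf d}.
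$$

For $\omega=(0,1,\dots,1)$ the group $P$ is a Borel subgroup, and $\pi_\omega^{-1}(\mathfrak N)=H\times^PX^{>0}$ is Kato's resolution. So $Q_\omega$ is the exotic Springer sheaf. This resolution has dimension $2n^2$, and its image contains every $z_{\boldsymbol\lambda}$. Since $\mathfrak N$ is defined by $n$ equations, it is irreducible of dimension $2n^2$. Its open orbit is given by $\dim\mathbf k[x]v=n$. It follows that $\mathfrak N_L$ is irreducible too, with
$$
\dim\mathfrak N_L=2n^2-2\dim H/P.\tag{1.4.2}
$$

## 2. Extension algebra on $S\times V$

**2.1.** We begin in rank one. Let $p:Y\to\mathbf k^2$ be the blow-up of the origin, with its action of $SL_2$. The unit $\Lambda\to p_*\Lambda$ is split by the trace. Looking at stalks, we get
$$
p_*\Lambda=\Lambda\oplus\Lambda_0[-2],
$$
where $\Lambda_0$ is the skyscraper sheaf at $0$. Put
$$
J=\Lambda\oplus(p_*\Lambda)^{\oplus n}=\Lambda^{\oplus(n+1)}\oplus\Lambda_0[-2]^{\oplus n},\qquad \mathcal B=\operatorname{End}^\bullet_{SL_2}(J).
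$$
Let $e_0,e_1,\dots,e_n\in\mathcal B$ be the projections onto the $n+1$ summands in the first expression for $J$.

We have $H^\bullet_{SL_2}(\mathrm{pt})=\Lambda[c]$, where $c$ is the Euler class of $\mathbf k^2$. The four graded Hom modules between $\Lambda$ and $\Lambda_0[-2]$ are free of rank one over $\Lambda[c]$. They are generated by the two identities, the restriction map and the Thom class. The last two have degree 2, and their composite in either order is $c$. Writing $c=t^2$ with $\deg t=2$, we obtain
$$
\mathcal B=\begin{pmatrix}\operatorname{Mat}_{n+1}(\Lambda[t^2])&t\operatorname{Mat}_{n+1,n}(\Lambda[t^2])\\ t\operatorname{Mat}_{n,n+1}(\Lambda[t^2])&\operatorname{Mat}_n(\Lambda[t^2])\end{pmatrix}.\tag{2.1.1}
$$

For a free module $E$, put $\Gamma^nE=(E^{\otimes n})^{S_n}$. Define the graded algebra
$$
\mathcal S=\Gamma^n\mathcal B.
$$
It contains the idempotents $1_{\mathbf d}=\sum_f e_{f(1)}\otimes\dots\otimes e_{f(n)}$, where $f$ runs over the maps $[1,n]\to[0,n]$ with $|f^{-1}(i)|=d_i$ for all $i$.

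**2.2.** Let $\mathfrak a\subset S$ consist of the elements which are scalar on each $V_j$. Let $\mathfrak a^\circ$ be the open set where the $n$ scalars are distinct. The centralizer of $s\in\mathfrak a^\circ$ is $C=\prod_jSp(V_j)=SL_2^n$.

An $s$-stable isotropic flag $U_1\supset\dots\supset U_n$ is the sum of its intersections with the $V_j$. It is therefore given by a map $f:[1,n]\to[0,n]$ and a line $l_j\subset V_j$ for each $j$ with $f(j)>0$, through $U_i=\bigoplus_{f(j)\ge i}l_j$. The condition $v\in U_1^\perp$ says that $v_j\in l_j$ for these $j$. This description does not depend on $s$. Proper base change gives
$$
K|_{\mathfrak a^\circ\times V}=\Lambda\boxtimes J^{\boxtimes n}.
$$
Restriction to $\{s\}\times V$ thus defines a homomorphism of graded algebras
$$
r:\operatorname{End}_H^\bullet(K)\to\operatorname{End}^\bullet_C(J^{\boxtimes n})=\mathcal B^{\otimes n}.
$$
It sends the projection onto $K_{\mathbf d}$ to $1_{\mathbf d}$.

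**Theorem 2.3.** *The map $r$ is an isomorphism from $\operatorname{End}^\bullet_H(K)$ onto $\mathcal S$.*

*Proof.* Put $\mathcal F=\coprod\mathcal F_{\mathbf d}$, $\widetilde X=\coprod\widetilde X_{\mathbf d}$ and $Z=\widetilde X\times_X\widetilde X$. For a locally closed $H$-stable subset $E\subset\mathcal F\times\mathcal F$, let $Z_E$ be its inverse image in $Z$. Let $Z'_E$ be the fibre of $Z_E\to S$ over $s$. Consider the equivariant Borel–Moore homology groups
$$
h^i(E)=H^H_{2\dim X-i}(Z_E),\qquad h'^{\,i}(E)=H^C_{4n-i}(Z'_E).
$$
For $E=\mathcal F\times\mathcal F$, adjunction and base change identify $h(E)$ with $\operatorname{End}^\bullet_H(K)$ and $h'(E)$ with $\mathcal B^{\otimes n}$, as in [CG, §8.6]. The group $S_n$ acts on each $h'(E)$. On $\mathcal B^{\otimes n}$ it permutes the factors without signs, since all degrees are even.

The map $H\times^C(\mathfrak a^\circ\times V)\to X$ is étale. Indeed, $\mathfrak a$ is the block diagonal part of $S$. The map $\xi\mapsto[\xi,s]$ injects the off-diagonal part of $\operatorname{Lie}H$ into that of $S$, and both have dimension $4\binom n2$.

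The pull-back of $Z_E$ under this map is $H\times^C(\mathfrak a^\circ\times Z'_E)$. Since $H^\bullet(\mathfrak a^\circ)$ is free, étale pull-back and the Künneth formula give a map $h(E)\to H^\bullet(\mathfrak a^\circ)\otimes h'(E)$. Its image is invariant under $S_n$, which acts by deck transformations. Projecting to $H^0(\mathfrak a^\circ)=\Lambda$, we get
$$
r_E:h(E)\to h'(E)^{S_n}.
$$
These maps commute with the long exact sequences of open-closed decompositions. The identifications above are compatible with étale pull-back and external products, so $r_{\mathcal F\times\mathcal F}=r$. We claim:

(2.3.1) If $E$ is a single orbit, then $h(E)$ and $h'(E)$ vanish in odd degrees, and $r_E$ is an isomorphism.

The $T$-fixed points of $\mathcal F$ are the flags of the cocharacters $\gamma\in[-n,n]^n$. By the Bruhat decomposition, $H$-orbits on $\mathcal F\times\mathcal F$ correspond to $W_n$-orbits of pairs $(\gamma,\gamma')$. Equivalently, they correspond to $S_n$-orbits on $\Omega^n$, where $\Omega=[-n,n]^2/\{\pm1\}$. By 2.2, the $C$-orbits on pairs of $s$-stable flags correspond in the same way to the elements of $\Omega^n$.

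Suppose that $\sigma\in\Omega$ occurs $m_\sigma$ times in the $S_n$-orbit attached to $E$. Choose a representative $(\gamma,\gamma')$ such that coordinates $(\gamma_j,\gamma'_j)$ in the same class are equal. The stabilizer $P_\gamma\cap P_{\gamma'}$ has Levi factor $G=L_\gamma\cap L_{\gamma'}$, and the stabilizer in $C$ has Levi factor $C\cap G$. Explicitly,
$$
G=Sp_{2m_0}\times\prod_{\sigma\ne0}GL_{m_\sigma},\qquad C\cap G=SL_2^{m_0}\times\prod_{\sigma\ne0}\mathbf G_m^{m_\sigma}.
$$

The variety $Z_E$ is a vector bundle over $E$ with fibre $X_\gamma^{\ge0}\cap X_{\gamma'}^{\ge0}$. By (1.4.1) this fibre has the same dimension as $P_\gamma\cap P_{\gamma'}$. Hence $Z_E$ is smooth and
$$
\dim Z_E=\dim X.\tag{2.3.2}
$$
Likewise $Z'_E$ is a disjoint union of vector bundles of total dimension $2n$ over $C$-orbits. The group $S_n$ permutes them transitively, with stabilizer $\Sigma=\prod_\sigma S_{m_\sigma}$. By Poincaré duality, $h(E)=H^\bullet_G(\mathrm{pt})$, the $S_n$-module $h'(E)$ is induced from the $\Sigma$-module $H^\bullet_{C\cap G}(\mathrm{pt})$, and $r_E$ is the restriction
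$$
H^\bullet_G(\mathrm{pt})\to H^\bullet_{C\cap G}(\mathrm{pt})^\Sigma.
$$
This is an isomorphism over $\Lambda$. In fact, the cohomology rings of $BGL_m$ and $BSp_{2m}$ are polynomial rings on Chern classes. These classes restrict to the elementary symmetric polynomials in the generators for $\mathbf G_m^m$ and $SL_2^m$ respectively. This proves (2.3.1).

It follows that $h(E)$ and $h'(E)$ are even for every $E$. Let $E''$ be an open orbit in $E$, with complement $E'$. We obtain a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
0&\to&h(E')&\to&h(E)&\to&h(E'')&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&h'(E')^{S_n}&\to&h'(E)^{S_n}&\to&h'(E'')^{S_n}.
\end{array}
$$
The outer arrows are bijective, by induction on the number of orbits and by (2.3.1). Hence so is the middle arrow. ∎

**2.4.** Put
$$
\mathcal A=\operatorname{End}^\bullet_{SL_2}(p_*\Lambda)=\begin{pmatrix}\Lambda[t^2]&t\Lambda[t^2]\\t\Lambda[t^2]&\Lambda[t^2]\end{pmatrix}.
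$$
Then $e_i\mathcal Be_j=\mathcal A$ for $i,j\ge1$. The maps $f$ occurring in $1_\omega$ are the permutations of $[1,n]$, and $S_n$ acts simply transitively on them. Therefore
$$
1_\omega\mathcal S1_\omega=\mathcal A^{\otimes n}\rtimes S_n,\qquad 1_\omega\mathcal S^01_\omega=(\Lambda\times\Lambda)^{\otimes n}\rtimes S_n.\tag{2.4.1}
$$
If $2$ is invertible in $\Lambda$, the element $(1,-1)$ identifies $\Lambda\times\Lambda$ with $\Lambda[\mathbf Z/2]$. The second algebra is then $\Lambda[W_n]$.

## 3. Restriction to Levi subgroups

**3.1.** Fix $\gamma$ of type $\mathbf d$. Let $\iota:X^{\ge0}\to X$ be the inclusion and $q:X^{\ge0}\to X^0$ the projection. Let $\iota'$ and $q'$ be the corresponding maps for $X^{\le0}$. For an $H$-equivariant complex $F$ on $X$, put $R_{\mathbf d}F=q_*\iota^!F$. This is an $L$-equivariant complex on $X^0$.

Factor $\pi_{\mathbf d}$ through the closed embedding $\widetilde X_{\mathbf d}\subset X\times H/P$. Adjunction and the equivalence between $H$-equivariance over $H/P$ and $P$-equivariance give
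$$
\operatorname{Hom}^i(K_{\mathbf d},F)=H_P^{i+2\dim H/P}(X^{\ge0},\iota^!F)=H_L^{i+2\dim H/P}(X^0,R_{\mathbf d}F).\tag{3.1.1}
$$

We use two standard facts; see [Br], and [Ac, §2.10], [Ri] for general coefficients. The first is the contraction principle: if a complex $F'$ on a vector space is equivariant under dilations, then $R\Gamma(F')$ is its stalk at $0$. The second is Braden's theorem, which gives $q_*\iota^!F\simeq q'_!\iota'^*F$. Thus, for $z\in X^0$,
$$
(R_{\mathbf d}F)_z\simeq R\Gamma_c(z+X^{<0},F).\tag{3.1.2}
$$

**Proposition 3.2.** *Restriction to $\mathfrak N$ gives an isomorphism $\operatorname{End}^\bullet(K)\simeq\operatorname{End}^\bullet(Q)$. Hence $\operatorname{End}^\bullet(Q)\simeq\mathcal S$.*

*Proof.* Let $j:X\smallsetminus\mathfrak N\to X$ be the inclusion, and put $F=j_!j^*K$. It suffices to show that $\operatorname{Hom}^\bullet(K_{\mathbf d},F)=0$ for every $\mathbf d$. The complex $R_{\mathbf d}F$ is equivariant under dilations, so
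$$
R\Gamma(X^0,R_{\mathbf d}F)=(R_{\mathbf d}F)_0=R\Gamma_c(X^{<0},F).
$$
This is zero because $X^{<0}\subset\mathfrak N$. The $L$-equivariant cohomology then vanishes as well, and (3.1.1) applies. ∎

The following estimate is a variant of [SS, Proposition 5.7 (i)], which goes back to Lusztig for reductive groups. We give a proof valid in every characteristic.

**Lemma 3.3.** *Let $\mathcal O\subset\mathfrak N$ be an $H$-orbit, $\mathcal O'\subset\mathfrak N_L$ an $L$-orbit, and $z'\in\mathcal O'$. Then $\mathcal O'$ has even codimension in $\mathfrak N_L$, and*
$$
2\dim\bigl(\mathcal O\cap(z'+X^{>0})\bigr)\le\dim\mathcal O-\dim\mathcal O'.
$$
*The same inequality holds with $X^{<0}$ in place of $X^{>0}$.*

*Proof.* For $z\in\mathcal O$ put $\mathcal F_z=\pi_\omega^{-1}(z)$. We first check that
$$
2\dim\mathcal F_z=2n^2-\dim\mathcal O.\tag{3.3.1}
$$
The count in (2.3.2), with the zero weight omitted, shows that the fibre square of Kato's resolution has dimension $2n^2$. So the resolution is semismall. Take for $\Lambda$ a field of characteristic zero. By the decomposition theorem, $Q_\omega$ is a direct sum of complexes $\mathrm{IC}(\mathcal O,\Lambda)$, and only orbits satisfying (3.3.1) occur. By Proposition 3.2 and 2.4, its endomorphism algebra is $\Lambda[W_n]$, which has $|\mathcal P_{n,2}|$ simple factors. Hence every orbit occurs, and (3.3.1) holds.

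Let $\mathcal F^L_{z'}$ be the corresponding fibre for $L$. It is a product of an exotic Springer fibre and Springer fibres of type $A$. By (3.3.1) and the classical formula in type $A$,
$$
2\dim\mathcal F^L_{z'}=\dim\mathfrak N_L-\dim\mathcal O'.
$$
This proves the first assertion.

Put $D_z=\{gP\mid g^{-1}z\in q^{-1}(\mathcal O')\}$. The fibres of the natural map $\mathcal F_z\to H/P$ over $D_z$ are isomorphic to $\mathcal F^L_{z'}$. Using (1.4.2), we get
$$
\dim D_z\le\dim H/P-\tfrac12(\dim\mathcal O-\dim\mathcal O').
$$
We may assume that $\mathcal O\cap q^{-1}(\mathcal O')$ is nonempty. Computing the dimension of $H\times^P(\mathcal O\cap q^{-1}(\mathcal O'))$ in two ways gives
$$
\dim\mathcal O+\dim D_z=\dim H/P+\dim\mathcal O'+\dim\bigl(\mathcal O\cap q^{-1}(z')\bigr).
$$
The inequality follows. For $X^{<0}$, replace $\gamma$ by $-\gamma$. ∎

**Lemma 3.4.** *The functor $R_{\mathbf d}$ induces an exact functor $\mathrm{Perv}_H(\mathfrak N,\Lambda)\to\mathrm{Perv}_L(\mathfrak N_L,\Lambda)$.*

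*Proof.* Let $F$ be perverse on $\mathfrak N$. Then $R_{\mathbf d}F$ is supported on $\mathfrak N_L$. Its stalk at $z'\in\mathcal O'$ is given by (3.1.2). By base change, its costalk is the cohomology of $F$ with supports in $z'+X^{>0}$. Decompose each of these two affine spaces into its intersections $D$ with the orbits $\mathcal O$.

The complex $F|_{\mathcal O}$ lies in degrees $\le-\dim\mathcal O$. By Lemma 3.3, $D$ contributes to the stalk only in degrees
$$
\le2\dim D-\dim\mathcal O\le-\dim\mathcal O'.
$$
The $!$-restriction of $F$ to the smooth variety $\mathcal O$ has locally constant cohomology in degrees $\ge-\dim\mathcal O$. So $D$ contributes to the costalk only in degrees
$$
\ge2(\dim\mathcal O-\dim D)-\dim\mathcal O\ge\dim\mathcal O'.
$$
Thus $R_{\mathbf d}F$ is perverse. ∎

Choose a point $z_{\mathbf d}$ in the open $L$-orbit of $\mathfrak N_L$.

**Proposition 3.5.** *The complex $Q_{\mathbf d}$ is a projective object of $\mathrm{Perv}_H(\mathfrak N,\Lambda)$. For $F$ in this category there is a natural isomorphism*
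$$
\operatorname{Hom}(Q_{\mathbf d},F)\simeq\mathcal H^{-\dim\mathfrak N_L}(R_{\mathbf d}F)_{z_{\mathbf d}}.\tag{3.5.1}
$$
*If this module is nonzero, then $z_{\mathbf d}\in\operatorname{supp}F$.*

*Proof.* Put $N=\dim\mathfrak N_L$ and $F'=R_{\mathbf d}F$. By (3.1.1) and (1.4.2),
$$
\operatorname{Hom}^i(Q_{\mathbf d},F)=H_L^{i-N}(\mathfrak N_L,F').
$$
The complement of the open orbit has dimension at most $N-2$, by Lemma 3.3. Since $F'$ is perverse, its cohomology with supports in that complement vanishes in degrees $<2-N$. For $i\le0$ we may therefore replace $\mathfrak N_L$ by its open orbit. There $F'$ is a constant sheaf placed in degree $-N$, because the stabilizer is connected. This proves (3.5.1), and shows that $\operatorname{Hom}^i(Q_{\mathbf d},F)=0$ for $i<0$. Since $F$ was arbitrary, $Q_{\mathbf d}\in{}^pD^{\le0}$.

By (2.3.2), $\pi_{\mathbf d}$ is semismall, so $K_{\mathbf d}[2n^2+n]$ is perverse. By Artin vanishing, restriction to the zero set of a function, shifted by $[-1]$, preserves ${}^pD^{\ge0}$. Applying this $n$ times gives $Q_{\mathbf d}\in{}^pD^{\ge0}$ when $\Lambda$ is a field. The general case follows, since the required lower bound on costalks holds once it holds over every residue field.

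Thus $Q_{\mathbf d}$ is perverse. It is projective because the right side of (3.5.1) is exact in $F$, by Lemma 3.4.

Finally, suppose that (3.5.1) is nonzero. By (3.1.2), $\operatorname{supp}F$ meets $z_{\mathbf d}+X^{<0}$. The support is closed and $\gamma$-stable, so it contains $z_{\mathbf d}$. ∎

## 4. Perverse sheaves on $\mathfrak N$

**4.1.** Put $E_1=\Lambda^{n+1}$ and $E_2=\Lambda^n$. By (2.1.1), $\mathcal B^0=\operatorname{End}E_1\times\operatorname{End}E_2$. Hence
$$
\mathcal S^0=\prod_{m=0}^n\Gamma^m(\operatorname{End}E_1)\otimes\Gamma^{n-m}(\operatorname{End}E_2)=\prod_{m=0}^nS_\Lambda(n+1,m)\otimes S_\Lambda(n,n-m).
$$
Let $\mathrm{Pol}_n(\Lambda)$ be the category of finitely generated $\mathcal S^0$-modules. We identify left and right modules by transposition of matrices. These modules are the polynomial representations of $GL_{n+1}\times GL_n$ of total degree $n$.

We recall some facts from [G] and [Ja]. The weights are the pairs $(\alpha;\beta)$ of nonnegative integer sequences $\alpha=(\alpha_0,\dots,\alpha_n)$ and $\beta=(\beta_1,\dots,\beta_n)$ with total sum $n$. The weights of a module are stable under separate permutations of $\alpha$ and $\beta$. We identify dominant weights with elements of $\mathcal P_{n,2}$. The idempotent $1_{\mathbf d}$ projects onto the weights with
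$$
\alpha_0=d_0,\qquad\alpha_i+\beta_i=d_i\quad(1\le i\le n).\tag{4.1.1}
$$

For $\boldsymbol\lambda=(\mu;\nu)$, let $\mathsf W(\boldsymbol\lambda)=\mathsf W(\mu)\boxtimes\mathsf W(\nu)$ be the Weyl module, and let $\mathsf W^\vee(\boldsymbol\lambda)$ be the dual Weyl module. If a module $M$ has no weight strictly above $\boldsymbol\lambda$ in the dominance order, then
$$
\operatorname{Hom}(\mathsf W(\boldsymbol\lambda),M)=M_{\boldsymbol\lambda},\qquad\operatorname{Hom}(M,\mathsf W^\vee(\boldsymbol\lambda))=\operatorname{Hom}_\Lambda(M_{\boldsymbol\lambda},\Lambda).\tag{4.1.2}
$$
Over a field, the simple modules are the $\mathsf L(\boldsymbol\lambda)=\mathsf L(\mu)\boxtimes\mathsf L(\nu)$, with $\boldsymbol\lambda\in\mathcal P_{n,2}$. Keeping only the weights with $\alpha_0=0$ gives an equivalence with the polynomial representations of $GL_n\times GL_n$ of total degree $n$. It preserves these three families of modules.

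Let $j:\mathcal O_{\boldsymbol\lambda}\to\mathfrak N$ be the inclusion. Put
$$
\Delta_{\boldsymbol\lambda}={}^pH^0(j_!\Lambda[\dim\mathcal O_{\boldsymbol\lambda}]),\qquad\nabla_{\boldsymbol\lambda}={}^pH^0(j_*\Lambda[\dim\mathcal O_{\boldsymbol\lambda}]),
$$
and let $\mathrm{IC}_{\boldsymbol\lambda}$ be the image of $\Delta_{\boldsymbol\lambda}\to\nabla_{\boldsymbol\lambda}$. By Propositions 3.2 and 3.5, we have an exact functor
$$
\Phi=\operatorname{Hom}(Q,-):\mathrm{Perv}_H(\mathfrak N,\Lambda)\to\mathrm{Pol}_n(\Lambda).
$$

**Theorem 4.2.** *Let $\mathbf k$ and $\Lambda$ be as in 1.1.*

(i) *The functor $\Phi$ is an equivalence of categories.*

(ii) *We have $\Phi(\Delta_{\boldsymbol\lambda})\simeq\mathsf W(\boldsymbol\lambda)$ and $\Phi(\nabla_{\boldsymbol\lambda})\simeq\mathsf W^\vee(\boldsymbol\lambda)$. If $\Lambda$ is a field, then $\Phi(\mathrm{IC}_{\boldsymbol\lambda})\simeq\mathsf L(\boldsymbol\lambda)$.*

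(iii) *For every $F\in\mathrm{Perv}_H(\mathfrak N,\Lambda)$, composition gives an isomorphism*
$$
\Phi(F)\otimes_{\mathcal S^0}\mathcal S\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}^\bullet(Q,F).
$$

The proof is given in 4.4–4.7. It starts with a comparison of supports and weights.

**Lemma 4.3.** *If $F$ is supported on $\mathfrak N_{\preceq\boldsymbol\lambda}$, then every dominant weight $\boldsymbol\lambda'$ of $\Phi(F)$ satisfies $\boldsymbol\lambda'\preceq\boldsymbol\lambda$.*

*Proof.* Write $\boldsymbol\lambda'=(\mu';\nu')$, and fix $j$ with $0\le j\le n$. After a permutation, $\Phi(F)$ has a weight with $\alpha_0=\mu'_{j+1}$ and $(\alpha_i,\beta_i)=(\mu'_i,\nu'_i)$ for $1\le i\le j$. Define $\mathbf d$ by (4.1.1). Then $\operatorname{Hom}(Q_{\mathbf d},F)\ne0$, so $z_{\mathbf d}\in\mathfrak N_{\preceq\boldsymbol\lambda}$ by Proposition 3.5.

Write $z_{\mathbf d}=(x,v)$. For $i\ge1$, both $V^i$ and $V^{-i}$ are cyclic $\mathbf k[x]$-modules of dimension $d_i$. The subspace $\mathbf k[x]v\subset V^0$ has dimension $d_0$. Hence
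$$
\begin{aligned}
a_j(\boldsymbol\lambda)&\ge a_j(z_{\mathbf d})\ge2(d_1+\dots+d_j)=a_j(\boldsymbol\lambda'),\\
b_j(\boldsymbol\lambda)&\ge b_j(z_{\mathbf d})\ge d_0+2(d_1+\dots+d_j)=b_j(\boldsymbol\lambda').
\end{aligned}
$$
For $j>n$ all these invariants equal $2n$. ∎

**4.4.** Assume first that $\Lambda$ is a field. Since $Q$ is projective, $\Phi$ gives a bijection from the simple quotients of $Q$ to the simple modules of $\operatorname{End}Q=\mathcal S^0$. There are $|\mathcal P_{n,2}|$ of the latter. By Lemma 1.3, this is also the number of all simple objects of $\mathrm{Perv}_H(\mathfrak N,\Lambda)$. Hence every $\mathrm{IC}_{\boldsymbol\lambda}$ is a quotient of $Q$, and $\Phi(\mathrm{IC}_{\boldsymbol\lambda})=\mathsf L(\tau\boldsymbol\lambda)$ for a permutation $\tau$ of $\mathcal P_{n,2}$.

Lemma 4.3 gives $\tau\boldsymbol\lambda\preceq\boldsymbol\lambda$ for all $\boldsymbol\lambda$. A permutation of a finite poset with this property is the identity. Thus
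$$
\Phi(\mathrm{IC}_{\boldsymbol\lambda})\simeq\mathsf L(\boldsymbol\lambda).\tag{4.4.1}
$$

**4.5.** Now let $\Lambda$ be arbitrary. We show:

(4.5.1) If $\mathcal O_{\boldsymbol\lambda}$ is open in $\operatorname{supp}F$, then $\boldsymbol\lambda$ is a weight of $\Phi(F)$.

On that orbit, the stalk of $F$ is a nonzero finitely generated module. Choose a maximal ideal $\mathfrak m$ modulo which it is nonzero, and put $\kappa=\Lambda/\mathfrak m$. The quotient $F/\mathfrak mF={}^pH^0(\kappa\otimes^LF)$ is a perverse sheaf over $\kappa$ having $\mathrm{IC}(\mathcal O_{\boldsymbol\lambda},\kappa)$ as a composition factor.

The complex $Q$ and the map $r$ commute with extension of scalars. By adjunction, the functors $\Phi$ for $\Lambda$ and for $\kappa$ therefore agree on perverse sheaves over $\kappa$. So (4.5.1) follows from (4.4.1) and the exactness of $\Phi$.

In particular, $\Phi$ kills no nonzero object. Finitely many generators of $\operatorname{Hom}(Q,F)$ define a map $Q^{\oplus a}\to F$ whose cokernel is killed by $\Phi$, so this map is surjective. Thus $Q$ is a projective generator, and (i) follows by Morita theory.

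**4.6.** We prove the rest of (ii). Let $\mathcal C_\preceq$ and $\mathcal C_\prec$ be the categories of perverse sheaves supported on $\mathfrak N_{\preceq\boldsymbol\lambda}$ and $\mathfrak N_{\prec\boldsymbol\lambda}$. By Lemma 4.3 and (4.5.1), they correspond to the modules all of whose dominant weights are $\preceq\boldsymbol\lambda$, respectively $\prec\boldsymbol\lambda$.

By (1.2.1), the order $\preceq$ refines the dominance order. So $\mathsf W(\boldsymbol\lambda)$ and $\mathsf W^\vee(\boldsymbol\lambda)$ belong to $\Phi(\mathcal C_\preceq)$, and (4.1.2) applies to all modules in that category.

Write $\mathsf W(\boldsymbol\lambda)=\Phi(F)$. By (4.1.2), $F$ is projective in $\mathcal C_\preceq$, has no nonzero quotient in $\mathcal C_\prec$, and has endomorphism ring $\Lambda$. Consider the adjunction map
$$
{}^pH^0(j_!j^*F)\to F.
$$
Its kernel and cokernel lie in $\mathcal C_\prec$. Hence it is surjective, and then split. Its source has no nonzero quotient in $\mathcal C_\prec$, so it is an isomorphism.

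Now $j^*F$ is a shifted constant sheaf, whose stalk $M$ satisfies $\operatorname{End}_\Lambda M=\operatorname{End}F=\Lambda$. As $\Lambda$ is a principal ideal domain, $M\simeq\Lambda$. Thus $F\simeq\Delta_{\boldsymbol\lambda}$.

It follows that, for $F'\in\mathcal C_\preceq$, the stalk of $F'$ on $\mathcal O_{\boldsymbol\lambda}$ is naturally $\Phi(F')_{\boldsymbol\lambda}$. Hence
$$
\operatorname{Hom}(F',\nabla_{\boldsymbol\lambda})=\operatorname{Hom}_\Lambda(\Phi(F')_{\boldsymbol\lambda},\Lambda).
$$
By (4.1.2) and Yoneda's lemma, $\Phi(\nabla_{\boldsymbol\lambda})\simeq\mathsf W^\vee(\boldsymbol\lambda)$.

**4.7.** We prove (iii). As a left $\mathcal B^0$-module, $\mathcal B$ is a direct sum of copies of $E_1$ and $E_2$. Consequently the left $\mathcal S^0$-module $\mathcal S=\Gamma^n\mathcal B$ is a direct sum of modules
$$
\bigotimes_i\Gamma^{\alpha_i}E_1\otimes\bigotimes_i\Gamma^{\beta_i}E_2,\qquad\sum\alpha_i+\sum\beta_i=n.\tag{4.7.1}
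$$
At most $n$ exponents are nonzero. After renumbering them, (4.7.1) is the left ideal of $\mathcal S^0$ generated by the idempotent of the weight $(\alpha;\beta)$. So $\mathcal S$ is projective over $\mathcal S^0$.

The map in (iii) is bijective for $F=Q$, hence for every projective $F$. Schur algebras over a principal ideal domain have finite global dimension [D]. We may therefore argue by induction on the projective dimension of $F$.

Choose an exact sequence $0\to F'\to F''\to F\to0$, with $F''$ projective and $F'$ of smaller projective dimension. By induction and the flatness of $\mathcal S$, the map $\operatorname{Hom}^\bullet(Q,F')\to\operatorname{Hom}^\bullet(Q,F'')$ is injective, with cokernel $\Phi(F)\otimes_{\mathcal S^0}\mathcal S$. The long exact sequence identifies this cokernel with $\operatorname{Hom}^\bullet(Q,F)$. Theorem 4.2 is proved. ∎

## 5. Springer correspondence and decomposition numbers

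**5.1.** Let $\Lambda$ be a field of characteristic $\ell\ge0$. A partition $\mu$ of $m$ is *restricted* if $\ell=0$, or if $\mu_i-\mu_{i+1}<\ell$ for all $i$. Let $D_\mu$ be the $(1^m)$-weight space of $\mathsf L(\mu)$. By [G, Chapter 6], $D_\mu\ne0$ exactly when $\mu$ is restricted, and the nonzero $D_\mu$ are the distinct simple $\Lambda[S_m]$-modules.

**Corollary 5.2 (Springer correspondence).**

(i) *For every $\Lambda$ in 1.1, the Springer sheaf $Q_\omega$ is projective, and*
$$
\operatorname{End}^\bullet(Q_\omega)=\mathcal A^{\otimes n}\rtimes S_n,\qquad\operatorname{End}(Q_\omega)=(\Lambda\times\Lambda)^{\otimes n}\rtimes S_n.
$$
*The second algebra is $\Lambda[W_n]$ if $2$ is invertible.*

(ii) *Let $\Lambda$ be a field. Then $\operatorname{Hom}(Q_\omega,\mathrm{IC}_{(\mu;\nu)})\ne0$ if and only if $\mu$ and $\nu$ are restricted. These nonzero modules are the distinct simple $\operatorname{End}(Q_\omega)$-modules. With $m=|\mu|$, we have*
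$$
\operatorname{Hom}(Q_\omega,\mathrm{IC}_{(\mu;\nu)})\simeq\operatorname{Ind}(D_\mu\boxtimes D_\nu).
$$
*Here induction is from $(\Lambda\times\Lambda)^{\otimes n}\rtimes(S_m\times S_{n-m})$. The first $m$ factors $\Lambda\times\Lambda$ act through the first projection, and the others through the second.*

*Proof.* Part (i) follows from Propositions 3.2 and 3.5 and (2.4.1).

For (ii), the module in question is $1_\omega\mathsf L(\mu;\nu)$. By (4.1.1), it is the sum, over subsets $I\subset[1,n]$ of size $m$, of the weight spaces where $\alpha$ and $\beta$ are the indicator functions of $I$ and of its complement. The primitive idempotents of $(\Lambda\times\Lambda)^{\otimes n}$ project onto these summands, and $S_n$ permutes them. The summand for $I=[1,m]$ is $D_\mu\boxtimes D_\nu$. This gives the formula.

The same idempotents show that $\operatorname{End}(Q_\omega)$ is Morita equivalent to $\prod_m\Lambda[S_m\times S_{n-m}]$. The other assertions now follow from 5.1. ∎

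In characteristic zero the module in (ii) is the representation $\widetilde V_{(\mu;\nu)}$ of [SS], so we recover their explicit correspondence. For coefficients of characteristic 2 the group algebra must be replaced: already for $n=1$, the algebra $\Lambda\times\Lambda$ is not isomorphic to $\Lambda[W_1]$.

**Corollary 5.3.** *Let $\Lambda$ be a field.*

(i) *The composition multiplicities are*
$$
[\Delta_{(\mu;\nu)}:\mathrm{IC}_{(\mu';\nu')}]=[\mathsf W(\mu):\mathsf L(\mu')]\,[\mathsf W(\nu):\mathsf L(\nu')].
$$
*In particular they vanish unless $|\mu|=|\mu'|$.*

(ii) *There are no cuspidal perverse sheaves on $\mathfrak N$: every nonzero $F$ has $R_{\mathbf d}F\ne0$ for some $\mathbf d$ with $d_0=0$.*

(iii) *Let $\chi_\mu$ be the character of $\mathsf L(\mu)$, viewed as a symmetric function. Then*
$$
\sum_i\dim H_H^{i-2n^2}(\mathfrak N,\mathrm{IC}_{(\mu;\nu)})\,u^i=\chi_\mu(1,u^4,u^8,\dots)\,\chi_\nu(u^2,u^6,u^{10},\dots).
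$$

*Proof.* Part (i) follows from Theorem 4.2 (ii). A nonzero module has a weight with $\alpha_0=0$, so (ii) follows from (3.5.1).

For (iii), take $\mathbf d=(n,0,\dots,0)$. Then $Q_{\mathbf d}=\Lambda_{\mathfrak N}[2n^2]$, and
$$
\mathcal S1_{\mathbf d}=\Gamma^n(\mathcal Be_0)=\Gamma^n\bigl(E_1\otimes\Lambda[t^2]\ \oplus\ E_2\otimes t\Lambda[t^2]\bigr).
$$
This is the sum of the modules (4.7.1) over sequences $(\alpha_i)_{i\ge0}$ and $(\beta_i)_{i\ge0}$, each placed in degree $\sum4i\alpha_i+\sum(4i+2)\beta_i$. Tensoring with such a summand extracts the corresponding weight space. Now apply Theorem 4.2 (iii). ∎

**Remarks 5.4.** (i) Let $\Lambda$ be a discrete valuation ring of characteristic zero. Then $\mathsf W(\boldsymbol\lambda)\to\mathsf W^\vee(\boldsymbol\lambda)$ is injective. So $\mathrm{IC}_{\boldsymbol\lambda}=\Delta_{\boldsymbol\lambda}$ is torsion-free, and its modular reduction is the standard sheaf over the residue field. Hence Corollary 5.3 (i) computes the decomposition numbers of $\mathfrak N$ in the sense of [Ju].

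(ii) The orbits with $\mu=\varnothing$ are those with $v=0$. By 4.6, the equivariant perverse sheaves on the nilpotent cone of $GL_{2n}/Sp_{2n}$ form a category equivalent to $S_\Lambda(n,n)$-mod.

(iii) If $\operatorname{char}\mathbf k=2$, Kato [Ka2, §4] gives a finite bijective equivariant morphism from $\mathfrak N$ to the nilpotent cone of $\mathfrak{sp}_{2n}$. Such a map induces an equivalence on étale sheaves. Thus Theorem 4.2 also describes the equivariant perverse sheaves on that cone.

(iv) By 4.7, $Q$ generates the equivariant derived category of $\mathfrak N$ under shifts, cones and direct summands. The cohomology of its differential graded endomorphism algebra is $\mathcal S$. We have not proved that this differential graded algebra is formal for integral or modular coefficients, so we do not claim a derived equivalence with modules over $\mathcal S$.
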